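\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{Spectrum of the Volume Operator\\
in Connection and Loop Variables:\\
Discrete at Valence Four, Dense at Valence Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note determines the spectrum of the Ashtekar--Lewandowski volume
operator: it is the whole half-line $[0,\infty)$. The eigenvalues are
already dense at a single gauge invariant five-valent vertex, provided
its tangents are in general position and do not lie in a half-space.
Explicit spins of size $j$ give a non-zero volume of order
$j^{3/4}2^{-j}$. The absence of a volume gap had been suggested by
computations of Brunnemann and Rideout. At valence four we find the exact
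minimum of the non-zero volume for each value of the largest spin.
\end{abstract}

\section*{Pointers}

The early literature on connection and loop variables is collected in the
bibliography of Beetle and Corichi [9], later extended by Corichi and
Hauser [11]. A bibliography has no theorem to strengthen, and we do not
offer a longer list. We take up one of the main results that it records,
the discreteness of volume, and determine how far it holds for the
operator of Ashtekar and Lewandowski [10].

The first volume operator is due to Rovelli and Smolin [7]. For early work
on the eigenvalues see Loll [6] and De Pietri and Rovelli [8]. The
operators of [7] and [10] are direct sums of finite matrices, so they have
bases of eigenvectors. This does not decide whether the eigenvalues are
isolated, or whether there is a \emph{volume gap} above zero.

At valence four the matrix elements go back to Chakrabarti [2] and to
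L\'evy-Leblond and L\'evy-Nahas [3]. Brunnemann and Rideout [14]
established a gap there, with an explicit bound under assumptions on the
spins. The least non-zero volume is known to scale as the square root of
the largest spin [13, 14, 17]. Theorem 3 below adds the exact minimum, with
no assumption on the spins.

For higher valence the closest work is the numerical study of Brunnemann
and Rideout [12, 14, 16]. For some vertices they saw the least non-zero
eigenvalue decrease as the spin cutoff grew, and they suggested that zero
is an accumulation point. The review [19] reports only numerical results
on the spectrum above valence four. Recent computational approaches are
found in [20, 21]. Theorems 1 and 2 prove the accumulation at zero with an
explicit rate, and show that every positive number is an accumulation
point too. For an argument in favour of a gap for the polyhedral volume,
which is a different operator, see Haggard [18].

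Three ideas in the proofs are borrowed. The use of gauge invariance to
shorten the sum over triples of edges is taken from [14, 16]. That a chain
with alternating couplings can have exponentially small eigenvalues is
familiar from the model of Su, Schrieffer and Heeger [4]. The stability of
the singular values of a bidiagonal matrix under small relative changes of
its entries is treated by Demmel and Kahan [5]. The new observation is
that a five-valent vertex contains such a chain exactly, and that the
spins can tune it.

\section*{Results}

Consider a vertex $v$ with $N$ outgoing edges, tangents $t_I$, spins $j_I$
and angular momentum operators $\bS_I$. Its gauge invariant states are the
vectors in the tensor product of the $N$ representations that are
annihilated by $\sum_I\bS_I$. On these states put
\[
 q_{IJK}=\bS_I\cdot(\bS_J\times\bS_K),\qquad
 Q=\sum_{I<J<K}\sgn\det(t_I,t_J,t_K)\,q_{IJK}.
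\]
In units that absorb the overall constant, the volume of the vertex is
$V_v=|Q|^{1/2}$, and that of a region $R$ is $V(R)=\sum_{v\in R}V_v$ [10].

Call a vertex \emph{spanning} if any three of its tangents are linearly
independent and no closed half-space through the origin contains all of
them. This is an open condition on the tangents.

\begin{theorem}
Let $v$ be a spanning five-valent vertex. For every sufficiently large
integer $n$ and every $E$ with
\[
 \exp(-n^{1/5}/100)\le E\le \sqrt n/3,
\]
there are five non-zero spins, none larger than $n$, for which $Q$ has an
eigenvalue in $[E,\,E\exp(2n^{-1/5})]$. In particular the eigenvalues of
$V_v$ are dense in $[0,\infty)$.
\end{theorem}

\begin{theorem}
The edges of a spanning five-valent vertex can be labelled so that the
following holds. For the spins $(j-\frac12,j,j,j,\frac12)$ with $j\ge1$,
the operator $Q$ is invertible, and the least eigenvalue $\lambda_j$ of
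$|Q|$ satisfies
\[
 0<\lambda_j\le 2j\sqrt{4j+1}\;4^{-j},\qquad
 \lambda_j\sim\sqrt{\frac{3}{\ln(4/3)}}\;j^{3/2}\,4^{-j}
 \quad(j\to\infty).
\]
\end{theorem}

\begin{theorem}
At a four-valent vertex whose largest spin is $j\ge\frac12$, every
non-zero eigenvalue of $|q_{123}|$ is at least $\frac12\sqrt{j(j+1)}$.
This value is attained for the spins $(\frac12,\frac12,j,j)$.
\end{theorem}

\begin{corollary}
Let $R$ be a non-empty open region.
\begin{enumerate}
\item[(a)] On the gauge invariant kinematical Hilbert space the spectrum
of $V(R)$ is $[0,\infty)$.
\item[(b)] On the span of the spin networks of valence at most four, the
spectrum of $V(R)$ has finitely many points in each bounded interval.
\item[(c)] The eigenvalues of $V_v$ are dense in $[0,\infty)$ at every
spanning vertex with $N\ge5$ edges, if zero spins are allowed. For each
$N\ge5$ there is also a vertex at which they are dense with all $N$ spins
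non-zero.
\end{enumerate}
\end{corollary}

In particular the inverse of $V_v$ on the complement of its kernel, which
enters the length operator of [15], is unbounded at a spanning five-valent
vertex.

\section*{Known formulas}

We use two published formulas and one elementary identity. Write
$A_I=j_I+\frac12$, and let
\[
 \Delta(k,A,B)=\tfrac14
 \sqrt{\bigl((A+B)^2-k^2\bigr)\bigl(k^2-(A-B)^2\bigr)}
\]
be the area of the triangle with sides $k,A,B$.

First, let $N=4$, and let $|k\rangle$ be the orthonormal basis of
invariant states in which edges 1 and 2 couple to spin $k$. The label $k$
runs in unit steps from $\max(|j_1-j_2|,|j_3-j_4|)$ to
$\min(j_1+j_2,j_3+j_4)$. The only non-zero entries of $q_{123}$ join
consecutive values of $k$, and
\begin{equation}\label{tet}
 |\langle k|q_{123}|k-1\rangle|
 =\frac{2\,\Delta(k,A_1,A_2)\,\Delta(k,A_3,A_4)}{\sqrt{k^2-1/4}} .
\end{equation}
This is the result of [2, 3], written with triangle areas as in [17].

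Second, consider the product of spins $s+D$ and $s$, where $D\ge0$ is an
integer, and put $U=D+2s+1$. The states of total magnetic number zero have
the coupled basis $|k,0\rangle$, $k=D,\dots,U-1$. In this basis the
$z$-component of the spin $s$ is tridiagonal, with zero diagonal. Its
entry between $k-1$ and $k$ has modulus [1, Chapter III]
\begin{equation}\label{hahn}
 h_k=\frac12\sqrt{\frac{(k^2-D^2)(U^2-k^2)}{4k^2-1}} .
\end{equation}

Third, for $I\ne J$ the commutation relations give
$(\bS_I\times\bS_J)\cdot\bS_J=i\,\bS_I\cdot\bS_J
=-(\bS_I\times\bS_J)\cdot\bS_I$. Hence on invariant states
\begin{equation}\label{closure}
 \sum_{K\ne I,J}q_{IJK}=0 .
\end{equation}

The phases of the off-diagonal entries of a Hermitian tridiagonal matrix
can be chosen freely by rephasing the basis. We do so without comment.

\section*{Five edges}

\begin{lemma}
The edges of a spanning five-valent vertex can be labelled so that
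$Q=4q_{125}+2q_{345}$ on invariant states, for all spins.
\end{lemma}

\begin{proof}
The convex cone generated by the tangents lies in no half-space, so it is
$\mathbb R^3$ and contains $-\sum t_I$. The tangents therefore satisfy a
linear relation with strictly positive coefficients. Positive rescalings
do not change $Q$, so we may assume $\sum t_I=0$. Let $\sum\mu_It_I=0$ be
a second, independent relation.

The maximal minors of a matrix of full rank are proportional to the signed
complementary minors of a basis of its kernel. Thus there is $c\neq0$ with
\[
 \det(t_I,t_J,t_K)=c\,\sgn(IJKLM)\,(\mu_M-\mu_L)
\]
for every permutation $IJKLM$ of $12345$. No determinant vanishes, so the
$\mu_I$ are distinct. Since $Q$ does not depend on the labelling, we may
assume $\mu_1<\dots<\mu_5$.

Put $w_{LM}=\sgn(IJKLM)\,q_{IJK}$. This depends only on $L$ and $M$ and is
antisymmetric in them, and $Q=\sgn(c)\sum_{L<M}w_{LM}$. Identity
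\eqref{closure} reads $w_{KL}+w_{LM}+w_{MK}=0$. Hence $w_{LM}=y_M-y_L$,
where $y_1=0$ and $y_M=w_{1M}$ for $M>1$. It follows that
\[
 \sum_{L<M}w_{LM}=\sum_M(2M-6)\,y_M=4w_{15}+2w_{24}.
\]
Here $w_{15}=\pm q_{234}$ and $w_{24}=\pm q_{135}$. The two triples share
exactly one edge. Give that edge the label 5, and label each remaining
pair in the order that makes its sign positive.
\end{proof}

Keep this labelling. For integers $0\le d<p\le n$ choose the spins
\begin{equation}\label{spins}
 j_1=\frac{n-p}2,\quad j_2=\frac{n+p-1}2,\quad
 j_3=\frac{n-d}2,\quad j_4=\frac{n+d}2,\quad j_5=\frac12 .
\end{equation}
Define the positive numbers
\begin{align*}
 v_m&=\tfrac12\sqrt{(m^2-d^2)(n+1-m)(n+1+m)} &&(p\le m\le n),\\
 u_m&=\sqrt{(m-p)(m+p-1)(n+1-m)(n+m)} &&(p<m\le n),
\end{align*}
and their squared ratio
\begin{equation}\label{rho}
 \rho_m=\frac{u_m^2}{v_m^2}
 =4\,\frac{m(m-1)-p(p-1)}{m^2-d^2}\cdot\frac{n+m}{n+m+1}.
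\end{equation}

\begin{lemma}
For the spins \eqref{spins} the operator $Q$ is invertible and its
spectrum is symmetric about zero. Its least positive eigenvalue is
$1/\|G\|$, where $\|\cdot\|$ is the operator norm and $G$ is the upper
triangular matrix with entries
\begin{equation}\label{G}
 G_{rs}=\frac{u_{r+1}\cdots u_s}{v_r\cdots v_s}
 =\frac1{v_r}\prod_{m=r+1}^{s}\rho_m^{1/2}
 \qquad(p\le r\le s\le n).
\end{equation}
\end{lemma}

\begin{proof}
Couple edges 1 and 2 to spin $k$, and edges 3 and 4 to spin $l$. Then
$k\in\{p-\frac12,\dots,n-\frac12\}$ and $l\in\{d,\dots,n\}$. Since
$j_5=\frac12$, there is one invariant state $|k,l\rangle$ if
$|k-l|=\frac12$, and none otherwise. Because $d<p$, an orthonormal basis
is
\[
 e_m^-=|m-\tfrac12,\,m-1\rangle,\qquad e_m^+=|m-\tfrac12,\,m\rangle
 \qquad(p\le m\le n).
\]

The operator $q_{125}$ preserves $l$. At fixed $l$ it is the four-valent
operator for the spins $(j_1,j_2,\frac12,l)$, so it can only join
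$k=l-\frac12$ to $k=l+\frac12$. Since
$\Delta(k,1,k)=\frac12\sqrt{k^2-1/4}$, formula \eqref{tet} shows that this
entry has modulus $\Delta(l+\frac12,A_1,A_2)$. Here $A_1+A_2=n+\frac12$
and $A_2-A_1=p-\frac12$. So $4q_{125}$ joins only $e_{m-1}^+$ and $e_m^-$,
with modulus $4\Delta(m-\frac12,A_1,A_2)=u_m$.

In the same way $q_{345}$ preserves $k$. Since $A_3+A_4=n+1$ and
$A_4-A_3=d$, the operator $2q_{345}$ joins only $e_m^-$ and $e_m^+$, with
modulus $2\Delta(m,A_3,A_4)=v_m$.

By Lemma 1, $Q$ is therefore tridiagonal in the order
$e_p^-,e_p^+,\dots,e_n^-,e_n^+$. Its diagonal is zero and its couplings
are $v_p,u_{p+1},v_{p+1},\dots,u_n,v_n$. Listing the $e_m^+$ before the
$e_m^-$, we obtain
\[
 Q\cong\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad
 B_{mm}=v_m,\quad B_{m-1,m}=-u_m,
\]
with all other entries of $B$ zero. The eigenvalues of $Q$ are plus and
minus the singular values of $B$. Finally $BG=1$, because $v_rG_{rr}=1$
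and $v_rG_{rs}=u_{r+1}G_{r+1,s}$ for $r<s$.
\end{proof}

The matrix $G$ has non-negative entries and at most $n$ rows. Its norm is
therefore a non-decreasing function of each entry, and
\begin{equation}\label{norm}
 \max G_{rs}\le\|G\|\le n\max G_{rs}.
\end{equation}

\begin{proof}[Proof of Theorem 1]
Take $n$ large and put
\[
 \delta=n^{-1/5}\le\tfrac12,\qquad
 p=\lceil\sqrt3\,n/2\rceil+1<n,\qquad d_*=\lfloor\delta n\rfloor .
\]
For $0\le d\le d_*$ the spins \eqref{spins} are non-zero and at most $n$.
Let $\lambda(d)$ be the least positive eigenvalue of $Q$ for these spins.
We show that $\lambda(d)$ starts large, ends small, and moves in small
relative steps.

\emph{The start.} Let $d=0$. For $p<m\le n$ we have
\[
 m(m-1)-p(p-1)\le m^2-\tfrac34n^2\le\tfrac14m^2 ,
\]
so $\rho_m\le1$ and $G_{rs}\le1/v_r$. Also
$v_r\ge\frac12r\sqrt n\ge\frac{\sqrt3}4n^{3/2}$. By \eqref{norm},
\[
 \lambda(0)\ge\tfrac{\sqrt3}4\sqrt n>\sqrt n/3 .
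\]

\emph{The end.} Let $d=d_*$ and $r=\lceil(1-\delta^2/16)n\rceil$. For
large $n$ we have $r\ge p$. For $r<m\le n$, with absolute implied
constants,
\begin{align*}
 4\bigl(m(m-1)-p(p-1)\bigr)&=4m^2-3n^2+O(n)
   \ge(1-\tfrac12\delta^2)\,n^2-O(n),\\
 0<m^2-d_*^2&\le(1-\delta^2)\,n^2+O(n).
\end{align*}
So \eqref{rho} gives
$\rho_m\ge1+\frac12\delta^2-O(1/n)\ge1+\frac13\delta^2$ for large $n$.
Since $v_r\le n^2$,
\[
 \lambda(d_*)\le\frac1{G_{rn}}
 \le n^2\bigl(1+\tfrac13\delta^2\bigr)^{-(n-r)/2}
 =\exp\Bigl(-\bigl(\tfrac1{96}+o(1)\bigr)n^{1/5}\Bigr).
\]
This is less than $\exp(-n^{1/5}/100)$ for large $n$.

\emph{The steps.} Let $d<d_*$. Replacing $d$ by $d+1$ changes neither the
size of $G$ nor the $u_m$. It divides $v_m^2$ by
\[
 1+\frac{2d+1}{m^2-(d+1)^2}
 \le1+\frac{2\delta n}{\frac34n^2-\frac14n^2}=1+\frac{4\delta}n .
\]
Each entry \eqref{G} has at most $n$ factors $v_m$ in its denominator. It
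is thus multiplied by a number between $1$ and
$(1+4\delta/n)^{n/2}\le e^{2\delta}$. By monotonicity of the norm,
$\lambda(d)\le e^{2\delta}\lambda(d+1)$.

Now let $E$ be as in the theorem, so that $\lambda(0)>E>\lambda(d_*)$.
There is a $d<d_*$ with $\lambda(d)\ge E>\lambda(d+1)$, and then
$E\le\lambda(d)\le e^{2\delta}E$. Any fixed $E>0$ is admissible for all
large $n$, and $\delta\to0$. Hence the eigenvalues of $|Q|$ are dense in
$[0,\infty)$, and so are their square roots.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The given spins are \eqref{spins} with $n=2j$, $p=1$ and $d=0$. Now
\[
 \rho_m=4\cdot\frac{m-1}m\cdot\frac{n+m}{n+m+1},
\]
and the product in \eqref{G} telescopes. For $r\le s$ we get
$G_{rs}=\alpha_r\beta_s$, where
\[
 \alpha_r=\frac{2^{1-r}}{\sqrt{r(n+1-r)}},\qquad
 \beta_s=\frac{2^{s}}{\sqrt{s(n+1+s)}} .
\]
Lemma 2 and \eqref{norm} give
$0<\lambda_j\le1/G_{1n}=n\sqrt{2n+1}\,2^{-n}$, which is the first claim.

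For $r>s$ we have $\alpha_r\beta_s\le1/n$. So $G$ differs from the rank
one matrix $\alpha\beta^T$ by a matrix of norm at most $1$, and
$\|G\|=|\alpha||\beta|+O(1)$. As $n\to\infty$,
\begin{align*}
 n|\alpha|^2&=4\sum_{r=1}^n4^{-r}\frac{n}{r(n+1-r)}
   \longrightarrow4\sum_{r\ge1}\frac{4^{-r}}r=4\ln\tfrac43,\\
 n^24^{-n}|\beta|^2&=\sum_{i=0}^{n-1}4^{-i}\frac{n^2}{(n-i)(2n+1-i)}
   \longrightarrow\frac12\sum_{i\ge0}4^{-i}=\frac23 .
\end{align*}
Both limits follow by dominated convergence, since the terms are at most
$4^{-r}$ and $(i+1)4^{-i}$ respectively. Hence
$\|G\|^2\sim\frac83\ln(\frac43)\,4^nn^{-3}$. Putting $n=2j$ gives the
second claim.
\end{proof}

\section*{Four edges}

\begin{proof}[Proof of Theorem 3]
By \eqref{closure}, relabelling the edges changes $q_{123}$ at most by a
sign. So we may assume $j_1\le j_2\le j_3\le j_4=j$. We may also assume
that the invariant space has dimension at least two, since otherwise
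$q_{123}=0$. Put
\begin{gather*}
 g=j_4-j_3,\qquad D=\max(j_2-j_1,g),\qquad D'=\min(j_2-j_1,g),\\
 U=j_1+j_2+1,\qquad U'=j_3+j_4+1 .
\end{gather*}
The basis is labelled by $k=D,\dots,U-1$. The entry \eqref{tet} equals
$h_kf_k$, with $h_k$ given by \eqref{hahn} and
\[
 f_k=\tfrac12\sqrt{(k^2-D'^2)(U'^2-k^2)}>0\qquad(D<k<U).
\]
Let $H$ be the symmetric tridiagonal matrix with zero diagonal and
couplings $h_k$. Define a positive diagonal matrix $W$ by $W_D=1$ and
$W_{k-1}W_k=f_k$. Then $q_{123}\cong WHW$.

\emph{The spectrum of $H$.} Write $U-D=2s+1$. If $D$ is an integer, $H$
represents the $z$-component of a spin $s$, as described before
\eqref{hahn}. Its eigenvalues are then $-s,-s+1,\dots,s$. At fixed $s$,
the coefficients of the characteristic polynomial of $H$ are polynomials
in the $h_k^2$. They are therefore rational functions of $D$, with no pole
for $D\ge0$. Being constant on the non-negative integers, they are
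constant. So for half-integer $D$ too, every non-zero eigenvalue of $H$
has modulus at least $\frac12$.

\emph{Reduction to the weights.} Split the basis by the parity of $k-D$.
Then $H$ has a single off-diagonal block $C$ and its transpose, and the
corresponding block of $WHW$ is $W_{\rm ev}CW_{\rm odd}$. This has the
same rank as $C$. By the minimax principle, each of its singular values is
at least $\min W_{\rm ev}\cdot\min W_{\rm odd}$ times the corresponding
singular value of $C$. It therefore suffices to prove
\begin{equation}\label{WW}
 W_aW_b\ge\sqrt{j(j+1)}
\end{equation}
whenever $D\le a<b\le U-1$ and $b-a=2m+1$ is odd.

\emph{Alternating products.} For a positive sequence $y_{a+1},\dots,y_b$
put
\[
 [y]=\frac{y_{a+1}y_{a+3}\cdots y_b}{y_{a+2}y_{a+4}\cdots y_{b-1}} .
\]
Then $W_aW_b=[f]$, and $[yz]=[y][z]$. If $y$ is monotone then
$[y]\ge\min y$, as one sees by pairing each term of the denominator with
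its larger neighbour. If $y$ is an arithmetic progression with step $\pm1$
and least term $z$, then
\[
 [y]=Y_m(z):=z\prod_{i=1}^m\Bigl(1+\frac1{z+2i-1}\Bigr).
\]

For $a<k\le b$ we factor
\[
 4f_k^2=\frac{k^2-D'^2}{k^2-g^2}\cdot\frac{k-g}{k-a}\cdot(U'+k)
 \cdot(k-a)(k+g)(U'-k).
\]
Since $D'\le g\le a$, the first two factors are monotone and at least $1$.
The third is monotone and at least $U'+g+1=2j+2$. The last three are
progressions with least terms $1$, $x=a+1+g\ge1$ and $x'=U'-b\ge1$.
Therefore
\[
 4(W_aW_b)^2\ge(2j+2)\,Y_m(1)\,Y_m(x)\,Y_m(x').
\]
Since $x+x'+2m-1=2j$, inequality \eqref{WW} follows once we show that
\begin{equation}\label{Y}
 Y_m(1)\,Y_m(x)\,Y_m(x')\ge x+x'+2m-1
\end{equation}
for all real $x,x'\ge1$ and all integers $m\ge0$.

We fix $x,x'$ and use induction on $m$. For $m=0$, \eqref{Y} says
$(x-1)(x'-1)\ge0$. For $m\ge1$ put $T=x+x'+2m-3\ge1$. Passing from $m-1$
to $m$ multiplies the right side by $1+2/T$. It multiplies the left side
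by at least $(1+1/(T+1))^3$, because $z+2m-1\le T+1$ for $z=1,x,x'$. The
inequality $(1+1/(T+1))^3\ge1+2/T$ is equivalent to $T^2+T\ge1$, which
holds. This proves \eqref{Y}, and with it the lower bound.

For the spins $(\frac12,\frac12,j,j)$ the matrix is $2\times2$, with
coupling $h_1f_1=\frac12\sqrt{j(j+1)}$. So the bound is attained.
\end{proof}

\section*{Regions and higher valence}

\begin{proof}[Proof of the Corollary]
(a) Join two points of $R$ by five edges. Make one end a spanning vertex
$v$, and make the tangents at the other end coplanar, so that $Q=0$ there.
Any spins that admit an invariant state at $v$ also admit one at the other
end. So every eigenvalue of $V_v$ is an eigenvalue of $V(R)$. The spectrum
of $V(R)$ is a closed subset of $[0,\infty)$, and by Theorem 1 it is
dense.

(b) By \eqref{closure}, $Q=0$ at valence at most three, and
$Q=\sigma q_{123}$ at valence four, where $\sigma$ is an integer with
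$|\sigma|\le4$. By Theorem 3, only finitely many choices of four spins
give a non-zero vertex volume below a given bound. Each non-zero vertex
volume is at least $(\sqrt3/4)^{1/2}$. Hence only finitely many sums of
such volumes lie below the bound.

(c) At a spanning vertex the origin lies in the convex hull of the
tangents. By Carath\'eodory's theorem it lies in the convex hull of four
of them. It lies in the interior of that hull, because any three tangents
are independent. These four edges and any fifth form a spanning vertex.
Give the other edges spin zero and apply Theorem 1.

For the last claim, start from a spanning five-valent vertex and replace
edge 4 by $N-4$ edges with the same tangent. A triple containing two of
the new edges does not contribute to $Q$. So $Q$ is the five-valent
operator with $\bS_4$ replaced by the total angular momentum of the new
edges. Give one of them spin $j_4+(N-5)/2$ and the others spin $\frac12$.
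Their product contains spin $j_4$, so every eigenvalue found in Theorem 1
occurs again.
\end{proof}

\section*{Open cases}

Above valence four we have not classified the vertices that have a gap.
Theorem 1 does not cover tangents that lie in a half-space. Nor does it
cover the six-valent vertex of the cubic lattice, where the computations
of [14] indicate a gap. For $N\ge6$ our examples use either zero spins or
repeated tangents. The operator of Rovelli and Smolin is proportional to
$|q_{123}|^{1/2}$ at valence four, so Theorem 3 applies to it. We make no
claim about its spectrum at higher valence.

\section*{Books}

\begin{enumerate}

\item
E.U. Condon and G.H. Shortley.
{\em The Theory of Atomic Spectra}.
Cambridge University Press (1935).

\section*{Papers}

\subsection*{1964}

\item
A. Chakrabarti.
On the coupling of 3 angular momenta.
{\em Ann. Inst. H. Poincar\'e} {\bf A1} (1964) 301.

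\subsection*{1965}

\item
J.-M. L\'evy-Leblond and M. L\'evy-Nahas.
Symmetrical coupling of three angular momenta.
{\em J. Math. Phys.} {\bf 6} (1965) 1372.

\subsection*{1979}

\item
W.P. Su, J.R. Schrieffer and A.J. Heeger.
Solitons in polyacetylene.
{\em Phys. Rev. Lett.} {\bf 42} (1979) 1698.

\subsection*{1990}

\item
J. Demmel and W. Kahan.
Accurate singular values of bidiagonal matrices.
{\em SIAM J. Sci. Stat. Comput.} {\bf 11} (1990) 873.

\subsection*{1995}

\item
R. Loll.
The volume operator in discretized quantum gravity.
{\em Phys. Rev. Lett.} {\bf 75} (1995) 3048. gr-qc/9506014.

\item
C. Rovelli and L. Smolin.
Discreteness of area and volume in quantum gravity.
{\em Nucl. Phys.} {\bf B442} (1995) 593; erratum in {\bf B456}.
gr-qc/9411005.

\subsection*{1996}

\item
R. De Pietri and C. Rovelli.
Geometry eigenvalues and scalar product from recoupling theory in loop
quantum gravity.
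{\em Phys. Rev.} {\bf D54} (1996) 2664. gr-qc/9602023.

\subsection*{1997}

\item
C. Beetle and A. Corichi.
Bibliography of publications related to classical and quantum gravity in
terms of connection and loop variables. gr-qc/9703044.

\subsection*{1998}

\item
A. Ashtekar and J. Lewandowski.
Quantum theory of geometry II: Volume operators.
{\em Adv. Theor. Math. Phys.} {\bf 1} (1998) 388. gr-qc/9711031.

\subsection*{2005}

\item
A. Corichi and A. Hauser.
Bibliography of publications related to classical self-dual variables and
loop quantum gravity. gr-qc/0509039.

\subsection*{2006}

\item
J. Brunnemann and D. Rideout.
Spectral analysis of the volume operator in loop quantum gravity.
gr-qc/0612147.

\item
J. Brunnemann and T. Thiemann.
Simplification of the spectral analysis of the volume operator in loop
quantum gravity.
{\em Class. Quan. Grav.} {\bf 23} (2006) 1289. gr-qc/0405060.

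\subsection*{2008}

\item
J. Brunnemann and D. Rideout.
Properties of the volume operator in loop quantum gravity. I: Results;
II: Detailed presentation.
{\em Class. Quan. Grav.} {\bf 25} (2008) 065001, 065002.
arXiv:0706.0469, arXiv:0706.0382.

\subsection*{2009}

\item
E. Bianchi.
The length operator in loop quantum gravity.
{\em Nucl. Phys.} {\bf B807} (2009) 591.

\subsection*{2010}

\item
J. Brunnemann and D. Rideout.
Oriented matroids: combinatorial structures underlying loop quantum
gravity. arXiv:1003.2348.

\subsection*{2012}

\item
E. Bianchi and H.M. Haggard.
Bohr--Sommerfeld quantization of space. arXiv:1208.2228.

\item
H.M. Haggard.
Pentahedral volume, chaos, and quantum gravity. arXiv:1211.7311.

\subsection*{2023}

\item
H.M. Haggard, J. Lewandowski and H. Sahlmann.
Emergence of Riemannian quantum geometry. arXiv:2302.02840.

\section*{Recent preprints}

\item
H. Li and H. Liu.
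Bridging quantum and semiclassical volume: a numerical study of coherent
state matrix elements in loop quantum gravity. arXiv:2603.29839.

\item
W. Sherif.
A matrix free action of the Ashtekar--Lewandowski volume operator of loop
quantum gravity. arXiv:2606.18397.

\end{enumerate}

\end{document}
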